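\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}

\begin{document}

\title[A recursive proof of optimal $L^2$ extension]
{A recursive proof of optimal $L^2$ extension for continuous $L^2$-optimal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


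\begin{abstract}
We give a short proof of Liu's optimal $L^2$ extension theorem for continuous
$L^2$-optimal Hermitian metrics on bounded planar domains. One application of
the assumed $L^2$ estimate shows that a sequence of weighted minimal integrals
is non-decreasing, and a Gaussian integral bounds its limit. We also recover
the Griffiths semi-positivity of such metrics.
\end{abstract}

\keywords{$L^2$-optimal metrics, optimal $L^2$ extension, Suita's inequality,
Griffiths positivity}

\subjclass[2020]{32D15, 32A36, 32L15, 32U05}

\maketitle

\section{Introduction}

On a pseudoconvex domain, semi-positive curvature yields both H\"ormander's
estimate for $\dbar$ \cite{Hor65} and the Ohsawa--Takegoshi extension theorem
\cite{OT87}. The sharp constant in the latter, which settles a conjecture of
Suita \cite{Sui72}, is due to B{\l}ocki \cite{Blo13} and Guan--Zhou
\cite{GZ15}. For a metric that is not twice differentiable, one can take
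H\"ormander's estimate itself as the positivity hypothesis.

\begin{definition}[\cite{DNWZ23,Ina22,LXYZ26}]\label{def}
Let $h$ be a continuous Hermitian metric on a trivial holomorphic vector bundle
$E$ over a domain $D\subset\CC^n$. We call $(D,E,h)$ \emph{$L^2$-optimal} if
the following holds for all smooth strictly plurisubharmonic functions $\phi$
and K\"ahler metrics $\omega$ on $D$. Every $\dbar$-closed $E$-valued
$(n,1)$-form $\alpha$ with $L^2_{\mathrm{loc}}$ coefficients can be written as
$\alpha=\dbar u$ with
\begin{equation}\label{eq:def}
 \int_D|u|^2_{\omega,h}e^{-\phi}\,dV_\omega\le
 \int_D\inner{[i\ddbar\phi\otimes\mathrm{Id}_E,\Lambda_\omega]^{-1}\alpha,
 \alpha}_{\omega,h}\,e^{-\phi}\,dV_\omega ,
\end{equation}
whenever the last integral is finite. A metric on a bundle over a complex
manifold is \emph{$L^2$-optimal} if this holds on each Stein coordinate domain
over which the bundle is trivial.
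\end{definition}

\begin{remark}
Neither side of \eqref{eq:def} depends on $\omega$. We omit the factor
$dz_1\wedge\dots\wedge dz_n$ and write $d\lambda$ for Lebesgue measure. All our
weights will have diagonal complex Hessian. For such $\phi$ and
$\alpha=\sum_j a_j\,d\bar z_j$, the estimate reads
\begin{equation}\label{eq:H}
 \int_D|u|_h^2e^{-\phi}\,d\lambda\le
 \int_D\sum_j\frac{|a_j|_h^2}{\phi_{z_j\bar z_j}}\,e^{-\phi}\,d\lambda .
\end{equation}
\end{remark}

Our purpose is to give a short proof of the following theorem of Liu. Here
$c_D$ is the logarithmic capacity, recalled in Section \ref{ss:green}.

\begin{theorem}[\cite{Liu25}]\label{thm:main}
Let $h$ be a continuous Hermitian metric on a holomorphic vector bundle $E$
over a bounded domain $D\subset\CC$, and suppose that $(D,E,h)$ is
$L^2$-optimal. Then every vector $s\in E_w$, $w\in D$, is the value at $w$ of a
section $f\in H^0(D,E)$ such that
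\[
 \int_D|f|_h^2\,d\lambda\le\frac{\pi|s|^2_{h(w)}}{c_D(w)^2}.
\]
\end{theorem}

Liu deduced the next result, which answers questions of Deng--Ning--Wang
\cite[Remark 1.9]{DNW21} and, for continuous metrics, of Inayama
\cite[Question 7.3]{Ina22}.

\begin{theorem}[\cite{Liu25}]\label{thm:grif}
If a continuous Hermitian metric on a holomorphic vector bundle is
$L^2$-optimal, then it is Griffiths semi-positive.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{Liu25} follows \cite{Blo13}. It
needs a twisted estimate, Richberg's regularization, weights glued from
solutions of a differential equation, and an optimized cut-off function.
Theorem \ref{thm:grif} has since been extended to singular metrics by
convolving the dual metric; see Liu \cite{Liu26}, Matsumura \cite{Mat26} and
Liu--Zhang \cite{LZ26}. Convolution also offers a route to Theorem
\ref{thm:main}, but that route takes the optimal extension theorem for smooth
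metrics as an input. The known approaches to the optimal constant use twisted
estimates \cite{Blo13,GZ15,Ohs17}, Berndtsson's theorem on the variation of
Bergman spaces \cite{BL16,Hos19,NW21}, or, in special cases, a tensor power
trick \cite{Blo14} or Skoda's division theorem \cite{LMNZ26}.

We use none of these tools. Let $G$ be the Green function with pole $w$. On a
relatively compact subdomain, let $m_k$ be the minimum of
$\int|f|_h^2(1-e^{2G})^k\,d\lambda$ over holomorphic $f$ with $f(w)=s$.
Applying \eqref{eq:H} to an explicit multiple of the minimizer gives
$k\,m_{k-1}\le(k+1)\,m_k$, that is,
\begin{equation}\label{eq:chain}
 m_0\le 2m_1\le 3m_2\le\cdots .
\end{equation}
As $k\to\infty$, the weight $(k+1)(1-e^{2G})^k$ tends to a point mass of size
$\pi/c_D(w)^2$ at $w$, and the theorem follows. For $h\equiv1$, this derives
Suita's inequality directly from H\"ormander's estimate in one variable.

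Two ideas are borrowed. The first is to follow the minimal extension
monotonically while the weight concentrates at $w$. This is the strategy of
Berndtsson--Lempert \cite{BL16}, whose proof is the closest to ours; see also
\cite{Blo14,Gua19,NW21}. They obtain monotonicity from Berndtsson's convexity
theorem \cite{Ber09}, which in turn rests on H\"ormander's estimate for minimal
solutions. The second is to transfer an orthogonality relation from one weight
to another by multiplying with their quotient. This device of
Berndtsson--Charpentier \cite{BC00} was applied to extension problems in
\cite{Che11,Blo13,Liu25}. What appears to be new is the recursion
\eqref{eq:chain} and its direct proof, in which the device is applied to the
minimal extension itself.

Section \ref{s:pre} collects two standard facts, on minimal solutions and on
the Green function. Theorem \ref{thm:main} is proved in Section \ref{s:ext},
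and Theorem \ref{thm:grif} is deduced from it in Section \ref{s:grif}.

\section{Preliminaries}\label{s:pre}

In this section and the next, $(D,E,h)$ is as in Theorem \ref{thm:main}, and we
translate so that $w=0$. Every holomorphic vector bundle on a non-compact
Riemann surface is trivial \cite[Theorem 30.4]{For81}. We therefore regard
sections as vector-valued functions, and $s$ as a constant section.

\subsection{Minimal solutions}

For an open set $\Omega\Subset D$, let $A(\Omega)\subset L^2(\Omega,E)$ be the
closed subspace of holomorphic sections. Since $\overline\Omega$ is compact,
all continuous metrics on $E$ over $D$ give equivalent norms on these spaces.
We use $L^2$-optimality in the following familiar form.

\begin{lemma}\label{lem:min}
Let $\phi$ be smooth and subharmonic on $D$. Let $u\in L^2(\Omega,E)$ be smooth
and orthogonal to $A(\Omega)$ with respect to $he^{-\phi}$. If
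$|u_{\bar z}|_h^2\le Q\,\phi_{z\bar z}$ almost everywhere, where
$0\le Q\in L^1(\Omega)$, then
\[
 \int_\Omega|u|_h^2e^{-\phi}\,d\lambda\le\int_\Omega Qe^{-\phi}\,d\lambda .
\]
\end{lemma}

\begin{proof}
Extend $u_{\bar z}\,d\bar z$ by zero to $D$. This form is square integrable,
and it is $\dbar$-closed because the dimension is one. By \eqref{eq:H} with the
weight $\phi+\eps|z|^2$, $\eps>0$, it equals $\dbar u_\eps$ for some $u_\eps$
with
\[
 \int_D|u_\eps|_h^2e^{-\phi-\eps|z|^2}\,d\lambda
 \le\int_\Omega Qe^{-\phi}\,d\lambda .
\]
On $\Omega$, the difference $u_\eps-u$ belongs to $A(\Omega)$, so it is
orthogonal to $u$. With $R=\sup_\Omega|z|$, we get
\[
 \int_\Omega|u|_h^2e^{-\phi}\,d\lambda
 \le\int_\Omega|u_\eps|_h^2e^{-\phi}\,d\lambda
 \le e^{\eps R^2}\int_\Omega Qe^{-\phi}\,d\lambda .
\]
Now let $\eps\to0$.
\end{proof}

\subsection{The Green function}\label{ss:green}

The bounded domain $D$ has a Green function $G$ with pole $0$; see
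\cite[\S4.4]{Ran95}, where the sign is opposite to ours. All we need is that
\[
 G=\log|z|+v<0\quad\text{on }D,\qquad\text{with $v$ harmonic on $D$}.
\]
By definition, $c_D(0)=e^{v(0)}$. Put
\[
 r:=e^{2G}=|z|^2e^{2v}.
\]
This function is smooth on $D$, and $0\le r<1$. Away from $0$, the harmonicity
of $\log r$ means that $r_{z\bar z}=|r_z|^2/r$. Hence
\begin{equation}\label{eq:poincare}
 \bigl(-\log(1-r)\bigr)_{z\bar z}
 =\frac{|r_z|^2}{r(1-r)}+\frac{|r_z|^2}{(1-r)^2}
 =\frac{|r_z|^2}{r(1-r)^2}\qquad(z\ne0).
\end{equation}
In particular, the smooth function $-\log(1-r)$ is subharmonic on $D$.

\begin{example}\label{ex:disc}
For $\DD_\rho=\{|z|<\rho\}$ we have $r=|z|^2/\rho^2$ and
$c_{\DD_\rho}(0)=1/\rho$, and \eqref{eq:poincare} is the density of the
Poincar\'e metric.
\end{example}

\section{Optimal $L^2$ extension}\label{s:ext}

Fix an open set $\Omega\Subset D$ containing $0$. For integers $k\ge0$, put
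\[
 J_k(f):=\int_\Omega|f|_h^2(1-r)^k\,d\lambda,\qquad
 m_k:=\min\{J_k(f): f\in A(\Omega),\ f(0)=s\}.
\]
The minimum exists, because $J_k^{1/2}$ is a Hilbert norm on $A(\Omega)$ and
the competitors form a closed affine subspace containing the constant section
$s$.

\begin{proposition}\label{prop:step}
For every $k\ge1$ we have $k\,m_{k-1}\le(k+1)\,m_k$.
\end{proposition}

\begin{proof}
Let $f$ attain $m_k$, and define
\[
 \phi:=2v-(k+1)\log(1-r),\qquad
 u:=\frac{\bar z\,e^{2v}}{1-r}\,f .
\]
Then $\phi$ is smooth and subharmonic on $D$, and $u$ is smooth and square
integrable on $\Omega$. By minimality, $f$ is $J_k$-orthogonal to every element
of $A(\Omega)$ that vanishes at $0$. Thus, for all $g\in A(\Omega)$,
\[
 \int_\Omega\inner{u,g}_h\,e^{-\phi}\,d\lambda
 =\int_\Omega\inner{f,zg}_h\,(1-r)^k\,d\lambda=0 .
\]
For $z\neq0$ we have $u=\frac{r}{1-r}\cdot\frac fz$, so
$u_{\bar z}=\frac{r_{\bar z}}{(1-r)^2}\cdot\frac fz$. By \eqref{eq:poincare},
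\[
 |u_{\bar z}|_h^2=\frac{|r_z|^2\,e^{2v}|f|_h^2}{r(1-r)^4}=Q\,\phi_{z\bar z},
 \qquad\text{where}\quad Q:=\frac{e^{2v}|f|_h^2}{(k+1)(1-r)^2}.
\]
Since $e^{-\phi}=e^{-2v}(1-r)^{k+1}$, Lemma \ref{lem:min} gives
\[
 \int_\Omega|f|_h^2\,r(1-r)^{k-1}\,d\lambda
 \le\frac1{k+1}\int_\Omega|f|_h^2(1-r)^{k-1}\,d\lambda .
\]
In other words, $J_{k-1}(f)-J_k(f)\le J_{k-1}(f)/(k+1)$. All terms are finite,
so
\[
 k\,m_{k-1}\le k\,J_{k-1}(f)\le(k+1)\,J_k(f)=(k+1)\,m_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We iterate Proposition \ref{prop:step}, take the constant section $s$ as a
competitor for $m_k$, and use $1-r\le e^{-r}$. After the substitution
$z=\zeta/\sqrt k$, this gives
\[
 m_0\le(k+1)J_k(s)\le\frac{k+1}{k}\int_{\sqrt k\,\Omega}
 |s|^2_{h(\zeta/\sqrt k)}\exp\Bigl(-|\zeta|^2e^{2v(\zeta/\sqrt k)}\Bigr)
 \,d\lambda(\zeta).
\]
As $h$ and $v$ are bounded on $\Omega$, the integrands are dominated by a fixed
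Gaussian. Letting $k\to\infty$, we obtain
\[
 m_0\le|s|^2_{h(0)}\int_\CC e^{-c_D(0)^2|\zeta|^2}\,d\lambda(\zeta)
 =\frac{\pi|s|^2_{h(0)}}{c_D(0)^2}=:M .
\]

Finally, exhaust $D$ by increasing open sets $\Omega_j\Subset D$ containing
$0$. We have found $f_j\in A(\Omega_j)$ with $f_j(0)=s$ and
$\int_{\Omega_j}|f_j|_h^2\,d\lambda\le M$. Since $h$ is locally bounded below,
Montel's theorem gives a subsequence converging locally uniformly to some
$f\in H^0(D,E)$. Then $f(0)=s$, and $\int_D|f|_h^2\,d\lambda\le M$ by Fatou's
lemma.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The disc shows why the iteration loses nothing. For $D=\DD_1$,
$h\equiv1$, $s=1$ and $\Omega=\DD_\rho$, one finds
$(k+1)m_k=\pi\bigl(1-(1-\rho^2)^{k+1}\bigr)$. Every inequality in
\eqref{eq:chain} thus becomes an equality as $\rho\to1$.
\item Continuity of $h$ was needed only at $w$. Elsewhere it is enough that $h$
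be measurable, with $h$ and $h^{-1}$ locally bounded. No regularity of
$\partial D$ was used.
\end{enumerate}
\end{remark}

\section{Griffiths semi-positivity}\label{s:grif}

Griffiths semi-positivity of $h$ means that $\log|\xi|^2_{h^*}$ is
plurisubharmonic for all local holomorphic sections $\xi$ of $E^*$. As in
\cite{Liu25}, we deduce it by restricting to discs. The restriction property
goes back to \cite{LXYZ26}; we prove the case we need by averaging.

\begin{lemma}\label{lem:res}
Let $h$ be a continuous $L^2$-optimal metric on a trivial bundle $E$ over a
domain $U\subset\CC_z\times\CC_t^{n-1}$ that contains
$\overline{\DD}_\rho\times\{0\}$. Put $h_0(z):=h(z,0)$. Then
$(\DD_\rho,E|_{\DD_\rho\times\{0\}},h_0)$ is $L^2$-optimal.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $\phi$ be smooth and strictly subharmonic on
$\DD_\rho$, and let $a$ be a locally square integrable section with
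\[
 I:=\int_{\DD_\rho}\frac{|a|^2_{h_0}}{\phi_{z\bar z}}\,e^{-\phi}\,d\lambda
 <\infty .
\]
Put $B_\eps=\{|t|<\eps\}$. For small $\eps$, the Stein domain
$P=\DD_\rho\times B_\eps$ is relatively compact in $U$. By uniform continuity,
there are constants $C_\eps$, tending to $1$ as $\eps\to0$, such that
\[
 C_\eps^{-1}h_0(z)\le h(z,t)e^{-|t|^2}\le C_\eps h_0(z)\quad\text{on }P.
\]
Hence \eqref{eq:H} on $P$, with the weight $\phi(z)+|t|^2$, gives a solution of
$\dbar F=a(z)\,d\bar z$ with
\[
 \int_P|F|^2_{h_0}e^{-\phi}\,d\lambda\le C_\eps^2\,\lambda(B_\eps)\,I .
\]
Let $u_\eps(z)$ be the mean of $F(z,\cdot)$ over $B_\eps$. Then
$(u_\eps)_{\bar z}=a$ in the sense of distributions, and the Cauchy--Schwarz
inequality gives
$\int_{\DD_\rho}|u_\eps|^2_{h_0}e^{-\phi}\,d\lambda\le C_\eps^2I$. The solution
of $u_{\bar z}=a$ of least norm in $L^2(\DD_\rho,h_0e^{-\phi})$ satisfies this
bound for every small $\eps$, so its squared norm is at most $I$.
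\end{proof}

The last step is the mean value argument of Guan--Zhou \cite{GZ15}; compare
\cite[Theorem 1.3]{DNWZ23}.

\begin{proof}[Proof of Theorem \ref{thm:grif}]
Let $\xi$ be a holomorphic section of $E^*$ on a coordinate domain $U$ over
which $E$ is trivial. The function $\log|\xi|^2_{h^*}$ is upper
semi-continuous. It therefore suffices to prove the sub-mean value inequality
on every closed disc in $U$ that lies in a complex line. After an affine change
of coordinates, the disc is $\overline{\DD}_\rho\times\{0\}$, and we may assume
$\xi(0)\ne0$.

Choose $s\in E_0$ with $|s|_h=1$ and $|\xi(s)|=|\xi(0)|_{h^*}$, and write
$\mathcal M$ for the area mean over $\DD_\rho$. Lemma \ref{lem:res}, Theorem
\ref{thm:main} and Example \ref{ex:disc} give a holomorphic section $f$ on the
disc with $f(0)=s$ and $\mathcal M(|f|_h^2)\le1$. Since the function $\xi(f)$
is holomorphic and square integrable,
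\[
 \log|\xi(0)|^2_{h^*}\le\mathcal M\bigl(\log|\xi(f)|^2\bigr)
 \le\mathcal M\bigl(\log|\xi|^2_{h^*}\bigr)
   +\mathcal M\bigl(\log|f|_h^2\bigr).
\]
By Jensen's inequality, the last term is at most
$\log\mathcal M(|f|_h^2)\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber09} B.~Berndtsson, \emph{Curvature of vector bundles associated to
holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{BC00} B.~Berndtsson and Ph.~Charpentier, \emph{A Sobolev mapping
property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{BL16} B.~Berndtsson and L.~Lempert, \emph{A proof of the
Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan
\textbf{68} (2016), 1461--1472.

\bibitem{Blo13} Z.~B{\l}ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi
extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

\bibitem{Blo14} Z.~B{\l}ocki, \emph{A lower bound for the Bergman kernel and
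the Bourgain--Milman inequality}, Geometric Aspects of Functional Analysis,
Lecture Notes in Math. \textbf{2116}, Springer, 2014, 53--63.

\bibitem{Che11} B.-Y.~Chen, \emph{A simple proof of the Ohsawa--Takegoshi
extension theorem}, arXiv:1105.2430.

\bibitem{DNW21} F.~Deng, J.~Ning and Z.~Wang, \emph{Characterizations of
plurisubharmonic functions}, Sci. China Math. \textbf{64} (2021), 1959--1970.

\bibitem{DNWZ23} F.~Deng, J.~Ning, Z.~Wang and X.~Zhou, \emph{Positivity of
holomorphic vector bundles in terms of $L^p$-estimates for $\dbar$}, Math. Ann.
\textbf{385} (2023), 575--607.

\bibitem{For81} O.~Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts
in Math. \textbf{81}, Springer, 1981.

\bibitem{Gua19} Q.~Guan, \emph{A sharp effectiveness result of Demailly's
strong openness conjecture}, Adv. Math. \textbf{348} (2019), 51--80.

\bibitem{GZ15} Q.~Guan and X.~Zhou, \emph{A solution of an $L^2$ extension
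problem with an optimal estimate and applications}, Ann. of Math. (2)
\textbf{181} (2015), 1139--1208.

\bibitem{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Hos19} G.~Hosono, \emph{A simplified proof of optimal $L^2$-extension
theorem and extensions from non-reduced subvarieties}, arXiv:1910.05782.

\bibitem{Ina22} T.~Inayama, \emph{Nakano positivity of singular Hermitian
metrics and vanishing theorems of Demailly--Nadel--Nakano type}, Algebr. Geom.
\textbf{9} (2022), 69--92.

\bibitem{LMNZ26} Z.~Li, X.~Meng, J.~Ning and X.~Zhou, \emph{A converse to the
Skoda $L^2$ division theorem II}, arXiv:2609.33300.

\bibitem{Liu25} Z.~Liu, \emph{An optimal $L^2$ extension for continuous
$L^2$-optimal Hermitian metrics}, arXiv:2506.22840.

\bibitem{Liu26} Z.~Liu, \emph{Convolution regularization preserves the
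$L^2$-estimate property for $(1,n)$-forms}, arXiv:2506.22834v2.

\bibitem{LXYZ26} Z.~Liu, B.~Xiao, H.~Yang and X.~Zhou, \emph{Multiplier
submodule sheaves, $L^2$ extension and a problem of Lempert}, J. Reine Angew.
Math. \textbf{833} (2026), 111--157.

\bibitem{LZ26} Z.~Liu and X.~Zhang, \emph{From the optimal $L^2$-estimates
$(p,n)$ and $(n,p)$-forms to uniform Griffiths $p$-positivity via convolution
and restriction}, arXiv:2610.28236.

\bibitem{Mat26} S.~Matsumura, \emph{A characterization of Griffiths
semipositivity by top-degree optimal $\dbar$-estimates}, arXiv:2610.25900.

\bibitem{NW21} T.~T.~H.~Nguyen and X.~Wang, \emph{A Hilbert bundle approach to
the sharp strong openness theorem and the Ohsawa--Takegoshi extension theorem},
arXiv:2111.08422.

\bibitem{Ohs17} T.~Ohsawa, \emph{On the extension of $L^2$ holomorphic
functions VIII---a remark on a theorem of Guan and Zhou}, Internat. J. Math.
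\textbf{28} (2017), 1740005.

\bibitem{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$
holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Ran95} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{Sui72} N.~Suita, \emph{Capacities and kernels on Riemann surfaces},
Arch. Rational Mech. Anal. \textbf{46} (1972), 212--217.

\end{thebibliography}

\end{document}
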